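\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\pr}{\operatorname{P}}
\newcommand{\ex}{\operatorname{E}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\la}{\lambda}
\newcommand{\by}{\mathbf y}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Expected number of stable matchings]{On the expected number of stable matchings with more women than men: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pittel determined the asymptotic expected number of stable matchings of $n$ men and $N>n$ women with independent uniform preferences. We give a short proof of his formula, based on an exact identity involving $N$ independent exponential variables. One argument covers all $N>n$, and it provides a uniform error bound.
\end{abstract}

\maketitle

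\section{Introduction and main results}

Suppose that $n$ men and $N=n+d$ women are looking for spouses, and that each person has a strict ranking of the opposite side. A matching is an injection $\mathcal M:[n]\to[N]$. A man $i$ and a woman $j\ne\mathcal M(i)$ \emph{block} $\mathcal M$ if he ranks her above his wife, and she is either single or ranks him above her husband. A matching with no blocking pair is \emph{stable}. Gale and Shapley \cite{GalSha} showed, by their proposal algorithm, that a stable matching always exists. Let the $n+N$ rankings be independent and uniformly random, and let $S(n,N)$ be the number of stable matchings.

The early work dealt with $N=n$. Wilson \cite{Wil} bounded the expected number of proposals by comparing the algorithm with coupon collecting. Knuth \cite{Knu} expressed $\ex[S(n,n)]$ as a $2n$-fold integral and asked for its asymptotic value. The answer, $e^{-1}n\log n$, was found by Pittel \cite{Pit1}. Later Dzierzawa and Om\'ero \cite{DziOme} recovered the order $n\log n$ by a quick non-rigorous approximation of the integrand, and they noticed that one extra person has a strong effect on the stable matchings.

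Ashlagi, Kanoria and Leshno \cite{AKL} proved that for $d\ge1$, with high probability, all stable matchings nearly coincide and favor the smaller side. Simpler or more direct proofs of that side's advantage were given by Cai and Thomas \cite{CaiTho} and by Mauras, Pra\l at and Vetta \cite{MPV}; these concern the ranks of the spouses. The asymptotic value of $\ex[S(n,N)]$, for all $N>n$, was obtained by Pittel \cite[Theorem 1.3]{Pit2}. His proof, the only one we know of, estimates a Knuth-type integral from above and from below separately. It uses random partitions of an interval, truncations of the domain, and tail estimates that depend on the growth of $d$. The same technique is used in the recent work of Pittel and Rudov \cite{PitRud}.

Our aim is a short, self-contained proof of this theorem. We will write the whole integral as an expectation that can be evaluated by the law of large numbers. From now on $d\ge1$.

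Let $\mathcal Y$ be the set of vectors $\by\in(0,1]^N$ with $n$ coordinates below $1$ and $d$ coordinates equal to $1$. For $\by\in\mathcal Y$ define
\begin{gather*}
T=\sum_{j\in[N]}y_j,\qquad V=\sum_{j\in[N]}y_j^2,\\
p_i=\int_0^1\prod_{j\in[N]\setminus\{i\}}(1-xy_j)\,dx,\qquad W=\prod_{i:\,y_i<1}(Tp_i).
\end{gather*}
The functions $T$, $V$, $W$ are symmetric in the coordinates of $\by$. Let $Z_1,\dots,Z_N$ be independent exponential variables with mean $1$, and let $U$ be the $(n+1)$-th smallest of them. The random vector $\by^*$ with coordinates
\begin{equation}\label{y*}
y_j^*=\min(Z_j/U,\,1),\qquad j\in[N],
\end{equation}
lies in $\mathcal Y$ almost surely.

\begin{Lemma}\label{identity}
For all $N>n\ge1$,
\[
\ex[S(n,N)]=\frac1d\,\ex\bigl[T(\by^*)\,W(\by^*)\bigr].
\]
\end{Lemma}

Introduce
\[
s=\log\frac Nd,\qquad a=ds,\qquad \la=\frac an=\frac{s}{e^s-1}\in(0,1).
\]
Since $1+n/d\le 1+n\le(1+n/d)^d\le e^n$, we have
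\begin{equation}\label{range}
s\le\log(n+1)\le a\le n.
\end{equation}
We will see that $W$ never exceeds $e$, that $T(\by^*)$ is concentrated around $n/s=d/\la$, and that $W(\by^*)$ is concentrated around $e^{\la-1}$. This leads to

\begin{Theorem}\label{main}
As $n\to\infty$, uniformly over $N>n$,
\[
\ex[S(n,N)]=\bigl(1+O(a^{-1/2})\bigr)\frac{e^{\la-1}}{\la}.
\]
In particular, by \eqref{range}, Pittel's formula
\begin{equation}\label{pittel}
\ex[S(n,N)]\sim\frac{n}{(N-n)s}\exp\Bigl(-\frac{e^s-1-s}{e^s-1}\Bigr)
\end{equation}
holds whenever $N>n\to\infty$.
\end{Theorem}

{\bf Notes.} (1) If $N/n\to\infty$, then $\la\to1$ and $\ex[S(n,N)]\to1$. If $N/n\to c\in(1,\infty)$, the limit is $e^{\la-1}/\la$ with $\la=(c-1)\log\frac c{c-1}$. If $N/n\to1$, then $\la\to0$ and
\[
\ex[S(n,N)]\sim\frac{n}{e\,d\log(n/d)}.
\]
The 2017 preprint of \cite{Pit2} states this last special case with $\log n$ in place of $\log(n/d)$. That form agrees with \eqref{pittel} exactly when $d=n^{o(1)}$. The further theorems of \cite{Pit2}, on ranks and on multiple partners, are not considered here.

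(2) The starting formula \eqref{knuth} and its derivation are due to Pittel \cite{Pit1,Pit2}, extending \cite{Knu}. Lemma \ref{weight} is a counterpart of his first- and second-order estimates of the integrand, with the order of integration reversed. Up to normalization, the density of $U$ is the function $e^{-du}(1-e^{-u})^n$ whose peak is analyzed in \cite{Pit2}. One may view $U$ as a continuous coupon-collecting time, in the spirit of \cite{Wil}. Approximately exponential values of stable partners also appear in Ashlagi, Braverman and Zhao \cite{ABZ}. What we add is the exact representation through \eqref{y*}. It has a bounded weight $W$, so no part of the domain needs a separate tail estimate, and it reduces $T$ and $V$ to sums of independent variables.

\section{Proof of Lemma \ref{identity}}

We show that both sides equal the same integral.

Let $X_{i,j}$, $Y_{i,j}$, $i\in[n]$, $j\in[N]$, be independent and uniform on $[0,1]$. Man $i$ prefers women $j$ with smaller $X_{i,j}$, and woman $j$ prefers men $i$ with smaller $Y_{i,j}$. These rankings are independent and uniform. All $N!/d!$ matchings have the same chance of being stable, so consider $\mathcal M(i)=i$. Condition on $X_{i,i}=x_i$ and $Y_{i,i}=y_i$ for $i\in[n]$, and put $y_j=1$ for $j>n$. Almost surely, a pair $(i,j)$ with $j\ne i$ blocks $\mathcal M$ if and only if $X_{i,j}<x_i$ and $Y_{i,j}<y_j$. These events are conditionally independent, so $\mathcal M$ is stable with conditional probability
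\[
\prod_{i\in[n]}\ \prod_{j\in[N]\setminus\{i\}}(1-x_iy_j).
\]
Integration over $x_1,\dots,x_n$ turns this into $p_1\cdots p_n=T^{-n}W$. Hence
\begin{equation}\label{knuth}
\ex[S(n,N)]=\frac{N!}{d!}\int_{(0,1)^n}T^{-n}\,W\,dy_1\cdots dy_n.
\end{equation}

Now consider $\by^*$. There are $N\binom{N-1}{n}=\frac{N!}{n!\,(d-1)!}$ ways to specify which $Z_j$ equals $U$ and which $n$ of them lie below $U$. By symmetry, all these cases contribute equally to $\ex[T(\by^*)W(\by^*)]$. Take the case where $Z_{n+1}=u$, $Z_j=uy_j$ with $y_j<1$ for $j\in[n]$, and the other $d-1$ variables exceed $u$. In the coordinates $(u,y_1,\dots,y_n)$ it has density
\[
e^{-u}\cdot\prod_{j\in[n]}\bigl(ue^{-uy_j}\bigr)\cdot e^{-(d-1)u}=u^ne^{-uT}.
\]
The integral of this over $u>0$ is $n!\,T^{-n-1}$. Therefore
\[
\ex\bigl[T(\by^*)W(\by^*)\bigr]=\frac{N!}{(d-1)!}\int_{(0,1)^n}T^{-n}\,W\,dy_1\cdots dy_n,
\]
which is $d$ times \eqref{knuth}. \qed

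\section{Proof of Theorem \ref{main}}

We need a deterministic estimate of $W$ and a moment computation. All implied constants are absolute, and $n$ is assumed to exceed a large absolute constant.

\subsection{Estimates for $W$}

\begin{Lemma}\label{weight}
For every $\by\in\mathcal Y$ we have $0<W\le e$. If $T$ exceeds a suitable absolute constant, then
\begin{equation}\label{logW}
\log W=1-\frac dT-\frac{nV}{T^2}+O\Bigl(\frac n{T^2}\Bigr).
\end{equation}
\end{Lemma}

\begin{proof}
By symmetry assume that $y_1,\dots,y_n<1$, so that $y_1+\dots+y_n=T-d$. Let $i\in[n]$. The inequality $1-z\le e^{-z}$ gives $p_i\le 1/(T-y_i)$. As $y_i\le d$,
\[
0<Tp_i\le1+\frac{y_i}{T-y_i}\le\exp\Bigl(\frac{y_i}{T-d}\Bigr).
\]
Multiplying over $i\in[n]$, we get $0<W\le e$.

Next, let $g(x)$ be the integrand of $p_i$, extended by zero to $x>1$. We claim that, for all $x\ge0$,
\begin{equation}\label{taylor}
e^{xT}g(x)=1+xy_i-\tfrac12x^2V+O(x^2+x^4T^2).
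\end{equation}
Note that $1\le V\le T$. So for $x>1$ the remainder absorbs all the other terms, and there is nothing to prove. For $x\le1$ write
\[
e^{xT}g(x)=e^{xy_i}\prod_{j\ne i}(1-b_j),\qquad b_j:=1-(1-xy_j)e^{xy_j}\in[0,1].
\]
By Taylor's formula, $b_j=\frac12x^2y_j^2+O(x^3y_j)$. Hence $b:=\sum_{j\ne i}b_j$ satisfies
\[
b=\tfrac12x^2V+O(x^2+x^3T),\qquad b=O(x^2T).
\]
The Bonferroni inequalities give $\prod_{j\ne i}(1-b_j)=1-b+O(b^2)$. Multiplying by $e^{xy_i}=1+xy_i+O(x^2)$ and using $x^3T\le x^2+x^4T^2$, we obtain \eqref{taylor}.

Integrate \eqref{taylor} against the density $Te^{-xT}$ on $(0,\infty)$, whose $k$-th moment is $k!/T^k$. The result is
\[
Tp_i=1+\frac{y_i}T-\frac V{T^2}+O(T^{-2}).
\]
Both fractions are at most $1/T$. So for large $T$ we have $\log(Tp_i)=y_i/T-V/T^2+O(T^{-2})$, and summation over $i\in[n]$ gives \eqref{logW}.
\end{proof}

\subsection{Concentration of $T$ and $V$}

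From now on $T$, $V$, $W$ are evaluated at $\by^*$. Put
\[
\theta=\frac sU,\qquad \xi_j=\min(Z_j,s),\qquad A=\frac1n\sum_{j\in[N]}\xi_j,\qquad B=\frac1n\sum_{j\in[N]}\xi_j^2.
\]
Each $sy_j^*=\min(\theta Z_j,s)$ lies between $\xi_j$ and $\theta\xi_j$. Consequently
\begin{equation}\label{between}
\begin{aligned}
\tau&:=sT/n&&\text{lies between $A$ and $\theta A$},\\
\nu&:=s^2V/n&&\text{lies between $B$ and $\theta^2B$}.
\end{aligned}
\end{equation}

\begin{Lemma}\label{moments}
Let $\Delta=|A-1|+|B-2(1-\la)|+|\theta-1|$. Then $\ex[\Delta^2]=O(1/a)$.
\end{Lemma}

\begin{proof}
It suffices to bound the mean square of each of the three terms. The $\xi_j$ are independent, and $\ex[\xi_j^k]=\int_0^skz^{k-1}e^{-z}\,dz$. Since $e^{-s}=d/N$,
\begin{gather*}
\ex[\xi_j]=1-e^{-s}=\frac nN,\qquad
\ex[\xi_j^2]=2(1-e^{-s}-se^{-s})=2(1-\la)\frac nN,\\
\ex[\xi_j^4]=4\pr(Z_j\le s)\,\ex[Z_j^3\mid Z_j\le s]\le\frac{4n}N\,\ex[Z_j^3]=\frac{24n}N.
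\end{gather*}
Thus $\ex[A]=1$, $\ex[B]=2(1-\la)$, $\var A\le2/n$ and $\var B\le24/n$. As $a\le n$, this settles the first two terms.

By the lack of memory of the exponential law (see R\'enyi \cite{Ren}), $U$ is a sum of independent exponential variables with rates $N,N-1,\dots,d$. So $\ex[U]=\sum_{k=d}^N1/k$, which lies in $[s,\,s+1/d]$. Jensen's inequality yields
\[
\ex[\theta]\ge\frac s{s+1/d}=\frac a{a+1}.
\]
For $t\ge0$ and $k\ge d$, Bernoulli's inequality gives $1+t/k\ge(1+t/d)^{d/k}$, whence
\[
\ex[e^{-tU}]=\prod_{k=d}^N(1+t/k)^{-1}\le(1+t/d)^{-a}.
\]
Now $U^{-2}=\int_0^\infty te^{-tU}dt$, and $a\ge3$ by \eqref{range}. Therefore
\[
\ex[\theta^2]\le s^2\int_0^\infty t\,(1+t/d)^{-a}\,dt=\frac{a^2}{(a-1)(a-2)}.
\]
The two bounds give $\ex[(\theta-1)^2]=\ex[\theta^2]-2\ex[\theta]+1=O(1/a)$.
\end{proof}

\subsection{Asymptotics of $\ex[S(n,N)]$}

Since $\la/d=s/n$, Lemma \ref{identity} says that
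\begin{equation}\label{scaled}
\la\,\ex[S(n,N)]=\ex[\tau W].
\end{equation}
By \eqref{between}, we always have $|\tau-1|\le\Delta+\Delta^2$.

Suppose that $\Delta\le1/4$. Then $\tau\ge1/2$, and $\nu=2(1-\la)+O(\Delta)$ by \eqref{between}. Also $T=n\tau/s$ is large, by \eqref{range}. So \eqref{logW} applies, and it reads
\[
\log W=1-\frac\la\tau-\frac\nu{\tau^2}+O\Bigl(\frac{s^2}n\Bigr)=\la-1+O\Bigl(\Delta+\frac{s^2}n\Bigr).
\]
Both $\log W$ and $\la-1$ are at most $1$, so exponentiation gives
\[
W=e^{\la-1}+O(\Delta+s^2/n).
\]
This estimate holds for $\Delta>1/4$ too, simply because $0<W\le e$. Thus, almost surely,
\[
\bigl|\tau W-e^{\la-1}\bigr|\le e\,|\tau-1|+\bigl|W-e^{\la-1}\bigr|=O\bigl(\Delta+\Delta^2+s^2/n\bigr).
\]
By Lemma \ref{moments}, $\ex[\Delta+\Delta^2]=O(a^{-1/2})$. By \eqref{range}, $s^2/n=O(n^{-1/2})=O(a^{-1/2})$. Taking expectations and using \eqref{scaled}, we conclude that
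\[
\la\,\ex[S(n,N)]=e^{\la-1}+O(a^{-1/2}).
\]
Since $e^{\la-1}\ge e^{-1}$, Theorem \ref{main} follows. \qed

\end{document}
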